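# Ultracold fermionic atoms in parallel needle-shaped wells: a microscopic t-J model, a three-atom ferromagnet, and a bosonic 4/3 law for many atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

Strongly repelling spin-1/2 atoms in two parallel, tunnel-coupled wells have been described by fitted Heisenberg and $t$-$J$ models, with antiferromagnetic ground states for three and four atoms. Here the $t$-$J$ model is derived from the microscopic Hamiltonian for any number of atoms, with no fitted parameter. For three atoms it is solved in closed form. The ground state turns ferromagnetic when the ratio of exchange to tunneling falls below a threshold, which is $5/6-\sqrt3/\pi$ for harmonic wells. For many atoms at infinite repulsion, we prove that a weak tunneling amplitude $t$ lowers the energy per unit length by $t^{4/3+o(1)}$. This is the exponent expected for impenetrable bosons, whereas spin-polarized fermions gain only an energy of order $t^2$. The enhancement comes from entangled spin states that remove the fermionic sign from the tunneling.

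## 1. Introduction

A few ultracold fermions in a needle-shaped trap form an antiferromagnetic spin chain without any lattice [1]. The theory of a single needle is well developed. At infinite repulsion, the wave function factorizes into a Slater determinant and an arbitrary spin state [2,3]. At large finite repulsion, a Heisenberg Hamiltonian selects the spin state [4,5]; see Ref. [6] for rigorous work on dilute gases.

Two parallel needles are different, because atoms can pass each other by changing wells, and the Lieb–Mattis theorem [7] no longer applies. Yannouleas, Brandt and Landman [8] studied this geometry by numerical diagonalization for $N=3$ and $N=4$ atoms. They matched the spectra to Heisenberg and $t$-$J$ models with adjustable parameters, and found the lowest possible total spin in every case examined. The numerical approach was later extended to plaquettes [9].

In this paper, the parallel double well is treated analytically, with three results.

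1. The effective $t$-$J$ Hamiltonian is derived for every $N$, with explicit coefficients.
2. For $N=3$, its exact spectrum corrects the six-level formula of Ref. [8] and contains a transition to a fully polarized ground state.
3. In the thermodynamic limit at infinite repulsion, the tunneling energy has exponent $4/3$. We prove both the upper and the lower bound. It follows that weakly coupled long wells are not fully polarized at any repulsion.

The third statement is the main result. Ordinary perturbation theory does not reach it, because all spin states of the uncoupled wells are degenerate.

We note the closest earlier work. Kohno [10] determined the ground-state spin of the $U=\infty$ Hubbard ladder in the opposite limit of strong interchain hopping; for numerical phase diagrams, see also Ref. [11]. The three-atom ferromagnet is a relative of Kohno's result and of the Nagaoka [12] and double-exchange [13] mechanisms. For impenetrable *bosons*, the exponent $4/3$ is what bosonization predicts [14], starting from Lenard's correlation exponent [15]. For fermions in one wire with thermally disordered spins, the local Green's function has a boson-like singularity but decays exponentially in space [16,17]. To our knowledge, the $4/3$ law for the fermionic ground state has been neither predicted nor proved before.

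Section 2 defines the Hamiltonian. Section 3 treats a fixed number of atoms, and Section 4 treats the thermodynamic limit. Section 5 gives a summary. The technical estimates are proved in Appendices A–C.

## 2. Many-body Hamiltonian

We retain one transverse orbital in each of the two wells, labeled $a=L,R$. In units with $\hbar^2/2m=1$,

$$
\mathcal H=\sum_{i=1}^N\Big[-\partial_{y_i}^2+V(y_i)\Big]+g\sum_{i<j}\delta_{a_ia_j}\,\delta(y_i-y_j)-tT, \tag{1}
$$

where $t>0$, $0<g\le\infty$, and

$$
T=T_++T_+^\dagger,\qquad T_+=\sum_\sigma\int\psi^\dagger_{R\sigma}(y)\psi_{L\sigma}(y)\,dy .
$$

This is the tight-binding form of the symmetric parallel trap of Ref. [8]. The potential $V$ is continuous and confining, or is a hard-wall box. Its orbitals are $\varphi_0,\varphi_1,\dots$. The operator $T$ counts the atoms in the even transverse orbital minus those in the odd one, so $\|T\|\le N$.

We order the creation operators with the left well first, and by increasing position within each well. A state is then a function $\Psi_{uv}(Y,Y')$ of two increasing lists of positions and of two *spin words* $u,v$, which list the spins in the same order. At $g=\infty$ this function vanishes when two neighbors meet, and the part of $\mathcal H$ without $T$ does not act on the words.

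Let $M_{jk}$ be the unitary operator that moves the $j$th letter of $u$ to the $k$th place of $v$. Anticommuting the field operators gives

$$
\langle\Psi'|T_+|\Psi\rangle=\sum_{j,k}(-1)^{j+k}\int\big\langle\Psi'(Y,Y'\cup y),\,M_{jk}\Psi(Y\cup y,Y')\big\rangle\,dY\,dY'\,dy . \tag{2}
$$

Here $y$ is restricted to be the $j$th point of $Y\cup y$ and the $k$th point of $Y'\cup y$. A sum over the well populations is understood, and a sign that depends only on these populations has been absorbed into the basis.

For nonnegative ordered wave functions $\Phi$ and $\Phi'$ of $m$ and $m+1$ atoms, we define

$$
a_j(y)=\int\Phi(Y)\,\Phi'(Y\cup y)\,\mathbf 1[\,y\text{ is the }j\text{th point}\,]\,dY\ \ge 0 . \tag{3}
$$

Finally, $D_m$ denotes the Slater determinant of the lowest $m$ orbitals, taken positive and normalized on the ordered region.

## 3. A few fermionic atoms in the parallel double well

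### 3.1. The t-J model for any number of atoms

At $t=0$ and $g=\infty$, the ground states are $D_{n_L}D_{n_R}$ times arbitrary spin states. The populations are $(n,n)$ for $N=2n$, and $(n+1,n)$ or $(n,n+1)$ for $N=2n+1$. Let $E_0$ be their energy. On this manifold define

$$
\mathcal H_{tJ}=\sum_{a=L,R}\sum_{i=1}^{n_a-1}J_i^{(n_a)}\Big(\mathbf S_{a,i}\cdot\mathbf S_{a,i+1}-\tfrac14\Big)-t\,(\mathsf T+\mathsf T^\dagger), \tag{4}
$$

with

$$
J_i^{(m)}=\frac2g\int_{y_i=y_{i+1}}\big|(\partial_i-\partial_{i+1})D_m\big|^2,\qquad
\mathsf T=\sum_{j,k=1}^{n+1}(-1)^{j+k}M_{jk}\int a_j(y)a_k(y)\,dy . \tag{5}
$$

The first integral runs over the $m-1$ independent ordered coordinates. The $a_j$ are formed from $D_n$ and $D_{n+1}$. For even $N$, we set $\mathsf T=0$. The exchange constants are the known single-well ones [4,5].

**Theorem 1.** *Fix $N$ and let $t+1/g\to0$. In every total-spin sector, the lowest eigenvalues of $\mathcal H-E_0$ equal those of $\mathcal H_{tJ}$, with error $o(t+1/g)$. All other eigenvalues remain above a fixed positive gap.*

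The proof is given in Appendix A.

For $N=4$, with $J=J_1^{(2)}$, Eq. (4) has one multiplet at $-2J$, two at $-J$, and three at $0$. This is the 1-2-3 pattern found numerically in Ref. [8].

### 3.2. Three atoms: the transition to a ferromagnet

**Theorem 2.** *Let $V$ be even and $N=3$. The six multiplets of $\mathcal H_{tJ}$ have the energies*

$$
\pm t\quad(S=\tfrac32),\qquad \pm\tfrac12t\quad(S=\tfrac12),\qquad -J\pm\kappa t\quad(S=\tfrac12), \tag{6}
$$

*where $\kappa=\frac12\int(a_1+a_2)^2dy<1$. For each $\eta>0$ and all sufficiently small $t+1/g$, the ground state of $\mathcal H$ has $S=3/2$ if $J<(1-\kappa-\eta)t$, and $S=1/2$ if $J>(1-\kappa+\eta)t$. For harmonic wells of frequency $\omega$ and oscillator length $l$,*

$$
\kappa=\frac16+\frac{\sqrt3}{\pi}\approx0.718,\qquad J=2\sqrt{\frac2\pi}\;\frac{(\hbar\omega)^2\,l}{g}. \tag{7}
$$

*Proof.* Number the spins $1,2,3$ along the concatenated word $uv$, and let $P_{ij}$ exchange two spins. Then $M_{21}=1$, $M_{11}=P_{12}$, $M_{22}=P_{23}$ and $M_{12}=P_{23}P_{12}$. Hence

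$$
\mathsf T=-\int(a_1-a_2P_{23})(a_2-a_1P_{12})\,dy .
$$

The function $a_2-a_1=\pm\varphi_1$ is odd, and $a_1+a_2$ is even. In terms of the triplet and singlet projectors,

$$
\mathsf T=\Pi^t_{23}\Pi^t_{12}-2\kappa\,\Pi^s_{23}\Pi^s_{12}.
$$

On the $S=3/2$ states this is the identity. On the $S=1/2$ states, each product of projectors has the single nonzero singular value $1/2$. The exchange term equals $-J$ on a singlet pair and $0$ on a triplet pair. This proves Eq. (6).

We have $(a_1+a_2)(y)=\int\varphi_0(x)|D_2(x,y)|\,dx$, so the Cauchy–Schwarz inequality gives $\kappa\le1$. Equality would require $|D_2(x,y)|=\varphi_0(x)f(y)$. This is impossible, because $D_2$ vanishes on the diagonal. The statement about the ground state now follows from Theorem 1.

For $V=y^2$, one has $|D_2|=\sqrt2\,|x-y|\,\varphi_0(x)\varphi_0(y)$. Thus $\kappa=\mathbb E|UU'|$, where $U$ and $U'$ are standard Gaussian variables with correlation $\rho=1/2$. The formula $\mathbb E|UU'|=\frac2\pi\big(\sqrt{1-\rho^2}+\rho\arcsin\rho\big)$ gives $\kappa$. Equation (5) gives $J=8\sqrt{2/\pi}/g$, and here $\hbar\omega=2$ and $l=1$. ∎

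To leading order, three atoms in harmonic wells are therefore ferromagnetic when $gt>5.66\,(\hbar\omega)^2l$. The parameters fitted in Ref. [8] lie on the antiferromagnetic side of this threshold.

The six-level formula used there assigns the same splitting to the two pairs of $S=1/2$ levels. With the fitted parameters, this splitting is $7/8$ of that of the $S=3/2$ levels. For the Hamiltonian (1), the two ratios are different: they are $0.718$ and $1/2$.

## 4. Many fermionic atoms in long parallel wells

### 4.1. The 4/3 law

We now put $2n$ atoms in two hard-wall wells of length $\ell=\pi n$, so that the Fermi energy of a polarized well is $1$. Let $E_n(t)$ be the ground-state energy at $g=\infty$. Placing boxes end to end shows that $E_n$ is subadditive in $n$. Hence

$$
e(t)=\lim_{n\to\infty}\frac{E_n(t)}{\pi n}=\inf_n\frac{E_n(t)}{\pi n},\qquad e(0)=\frac{2}{3\pi}. \tag{8}
$$

**Theorem 3.** *There is a constant $c>0$, and for each $\varepsilon>0$ a constant $C_\varepsilon$, such that for all sufficiently small $t>0$,*

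$$
c\,\frac{t^{4/3}}{|\ln t|^{11}}\ \le\ e(0)-e(t)\ \le\ C_\varepsilon\,t^{4/3-\varepsilon}. \tag{9}
$$

Two consequences are immediate.

- Fully polarized atoms do not interact. Filling the bands $k^2\mp t$ gives them the energy density $e(0)-t^2/2\pi$. Lowering $g$ can only lower the true ground-state energy. For small $t$ and large $n$, the ground state is therefore not fully polarized for any $0<g\le\infty$.
- By the variational principle, a ground state at $g=\infty$ satisfies $E_n(0)-E_n(t)\le t\langle T\rangle\le E_n(0)-E_n(2t)$. The even–odd population imbalance per atom is thus $t^{1/3+o(1)}$ in the thermodynamic limit, and the linear response to tunneling diverges.

The right inequality of Eq. (9) is proved in Appendix C. The left one is proved below with a trial state. That state lets the relative density of the wells fluctuate on a length $\xi$. Up to logarithms, this costs $\xi^{-2}$ and gains $t\xi^{-1/2}$ per unit length. The main difficulty is the sign $(-1)^{j+k}$ in Eq. (2).

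### 4.2. Spatial wave functions

Let $K$ be a large integer, and put

$$
b=K(K+1),\qquad\Lambda=K^3,\qquad\xi=3b\,2^K,\qquad n=\xi^2+2\Lambda .
$$

Thus $K$ is of order $\ln n$. Below, $c$ and $C$ denote positive constants independent of $K$. We use the coordinate $\theta=y/n\in(0,\pi)$, in which the orbitals are $\sqrt{2/\pi}\,\sin k\theta$.

Divide the interval into $\xi$ cells with centers $\phi_\mu=\pi(\mu-\frac12)/\xi$, and define

$$
f_\alpha(z)=(1-\alpha z)(1-\bar\alpha z),\qquad\alpha_\mu=(1-1/\xi)\,e^{i\phi_\mu}.
$$

For integers $q=(q_1,\dots,q_\xi)$ with $|q_\mu|\le K$, let

$$
n_q=n+\sum_\mu q_\mu,\qquad p_q=\prod_\mu f_{\alpha_\mu}^{\,K+q_\mu},\qquad
\Phi_q\propto D_{n_q}\prod_{i=1}^{n_q}\big|p_q(e^{i\theta_i})\big|^{-1}, \tag{10}
$$

with $\Phi_q$ normalized. This state has about $q_\mu$ extra atoms near cell $\mu$. We write $e_\mu$ for the $\mu$th unit vector.

**Lemma.** *The following hold for large $K$, uniformly in $q$.*

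*(i) $\int|\nabla\Phi_q|^2\le\sum_{k\le n_q}k^2+Cn^2K^4$.*

*(ii) Let $q_\mu<K$, $\theta\in[\pi/3,2\pi/3]$ and $|\theta-\phi_\mu|\le2\pi/\xi$. Form the $a_j$ of Eq. (3) from $\Phi_q$ and $\Phi_{q+e_\mu}$. With $j_0=n\theta/\pi+\sum_{\mu'\le\mu}q_{\mu'}$,*

$$
\sum_{|j-j_0|\le CK^2}a_j(\theta)\ \ge\ c\,\xi^{3/4}K^{-1/2}.
$$

The lemma is proved in Appendix B.

### 4.3. Spin words that remove the fermionic sign

Fix two integer offsets $r,r'\in[-\Lambda,\Lambda]$. To each binary sequence $x=(x_i)$ assign the words

$$
u=\ \downarrow^{\Lambda+r}\prod_i\big(\downarrow\uparrow^{\,x_i}\big)\downarrow^{\Lambda-r},\qquad
v=\ \downarrow^{\Lambda+r'}\prod_i\big(\downarrow\uparrow^{\,1-x_i}\big)\downarrow^{\Lambda-r'}, \tag{11}
$$

where powers denote repetition. The down spins act as markers, and the up spin of slot $i$ sits in one well or the other. Different sequences give different words, and hence orthogonal states.

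Suppose that $M_{jk}$ connects two pairs of words of the form (11). It must move an up spin, because the number of markers in each well is fixed. It therefore changes one $x_i$ from $1$ to $0$. Since no two up spins are adjacent, $j$ and $k$ are unique:

$$
j=\Lambda+r+i+1+\sum_{i'<i}x_{i'},\qquad k=\Lambda+r'+i+1+\sum_{i'<i}(1-x_{i'}).
$$

Thus $(-1)^{j+k}=(-1)^{r+r'+i-1}$ depends only on the slot. We give the words the sign

$$
\mathrm{sg}(x)=\prod_i(-1)^{(r+r'+i-1)x_i}.
$$

With nonnegative spatial functions, **every term of Eq. (2) within this family is then nonnegative.**

It remains to choose a set of sequences that is nearly invariant under one hop, and in which $j$ and $k$ stay close to the local atom counts. We use $B=\xi2^K$ blocks of $2b$ slots each, with $2^K$ consecutive blocks per cell.

For $1\le\beta\le B$, let $2^{\nu(\beta)}$ be the largest power of two that divides $\beta$ and does not exceed $2^K$. Define a height function by

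$$
h(0)=0,\qquad h(\beta)=h\big(\beta-2^{\nu(\beta)}\big)+\eta_\beta,\qquad\eta_\beta\in\{-K,\dots,K\}. \tag{12}
$$

This gives $\mathcal N=(2K+1)^B$ distinct functions, which we call admissible. Put $q_\mu=\eta_{\mu2^K}$. Three properties follow from Eq. (12).

(a) The step $h(\beta)-h(\beta-1)$ equals $\eta_\beta$ minus $\nu(\beta)$ other $\eta$'s. Its modulus is at most $b$.

(b) For $\beta$ in cell $\mu$, one has $h(\beta)=\sum_{\mu'\le\mu}q_{\mu'}+O(K^2)$. Also $h(B)=\sum_\mu q_\mu$.

(c) Let $h^\beta$ be obtained by subtracting $1$ from $h(\gamma)$ for all $\gamma\ge\beta$. This lowers $\eta_\gamma$ by one exactly when $\beta\in(\gamma-2^{\nu(\gamma)},\gamma]$. At most one such dyadic interval of each length contains $\beta$, so at most $K+1$ variables change. Therefore $h^\beta$ is admissible for a fraction at least $1-\frac{K+1}{2K+1}\ge\frac13$ of all admissible $h$. If $\beta$ is in cell $\mu$, then $q$ changes to $q-e_\mu$.

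In block $\beta$, set $x_i=1$ in the first $b+h(\beta)-h(\beta-1)$ slots, and $x_i=0$ in the others. Property (a) makes this possible. The resulting words $u_h$ and $v_h$ have lengths $n_q$ and $n_{-q}$. The normalized trial state is

$$
\Psi=\mathcal N^{-1/2}\sum_h\mathrm{sg}(x)\ \Phi_q(Y)\,\Phi_{-q}(Y')\ |u_h,v_h\rangle , \tag{13}
$$

where $x$ and $q$ are determined by $h$.

### 4.4. Energy of the trial state

The words are orthogonal, so the kinetic energy has no cross terms. With $Q=\sum_\mu q_\mu$ and $|Q|\le K\xi$,

$$
\sum_{k\le n+Q}k^2+\sum_{k\le n-Q}k^2=2\sum_{k\le n}k^2+(2n+1)Q^2 .
$$

Returning to the coordinate $y$ divides energies by $n^2$. By part (i) of the lemma, the kinetic energy is at most $2n/3+CK^4$.

All terms in $\langle T\rangle$ are nonnegative, so we may discard some of them. We keep only the hops $h\to h^\beta$, each of which moves one up spin in block $\beta$. We restrict the position of that hop to

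$$
I_\beta=\frac\pi n\big(\Lambda+3b(\beta-1),\ \Lambda+3b\beta\big),
$$

and we keep only blocks with $I_\beta\subset[\pi/3,2\pi/3]$. These intervals have total length at least $1$. For $\beta$ in cell $\mu$, every $\theta\in I_\beta$ satisfies $|\theta-\phi_\mu|\le2\pi/\xi$. Then

$$
\langle T\rangle\ \ge\ \frac2{\mathcal N}\sum_\beta\ \sum_{h:\ h^\beta\text{ admissible}}\ \int_{I_\beta}a^L_j(\theta)\,a^R_k(\theta)\,d\theta . \tag{14}
$$

Here $a^L$ is formed from $\Phi_{q-e_\mu}$ and $\Phi_q$, while $a^R$ is formed from $\Phi_{-q}$ and $\Phi_{-q+e_\mu}$. Neither depends on the offsets. Counting letters gives

$$
j=r+\frac{n\theta}\pi+h(\beta)+O(K^2),\qquad k=r'+\frac{n\theta}\pi-h(\beta)+O(K^2),
$$

with error terms independent of $r$ and $r'$.

Now average Eq. (14) over the $(2\Lambda+1)^2$ pairs of offsets. Since $\Lambda\gg K^2$, property (b) shows that $j$ and $k$ independently sweep out the windows in part (ii) of the lemma. Using property (c), we conclude that some pair of offsets gives

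$$
\langle T\rangle\ge c\,\Lambda^{-2}\big(\xi^{3/4}K^{-1/2}\big)^2=c\,\xi^{3/2}K^{-7}.
$$

Equation (8) now yields

$$
e(t)-e(0)\le\frac{CK^4-c\,t\,\xi^{3/2}K^{-7}}{\pi n}.
$$

Choose the smallest large $K$ for which the negative term is at least twice the positive one. Then $\xi$ is of order $(K^{11}/t)^{2/3}$, and $K$ is of order $|\ln t|$. The energy gain is at least $cK^4/\xi^2\ge c'\,t^{4/3}K^{-32/3}$. This proves the left inequality of Eq. (9). ∎

## 5. Summary and outlook

We have derived the $t$-$J$ description of two parallel needle-shaped wells for any number of atoms. For three atoms, the antiferromagnetic ground state gives way to a ferromagnet at an explicit threshold, which could be crossed by tuning either the barrier or the scattering length.

For many impenetrable atoms, full polarization is unstable at weak tunneling. By entangling their spins, the fermions attain the bosonic energy exponent $4/3$. The proof of Theorem 3 applies unchanged to any number of spin components greater than one: the trial state uses only two, and Appendix C uses only the modulus of the wave function.

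Theorem 3 determines the exponent, but not the prefactor or any logarithmic correction. It also leaves open the total spin of the many-atom ground state, and the atom number at which the odd-$N$ ferromagnet first disappears.

## Appendix A. Derivation of the t-J model

Let $\mathfrak q$ be the quadratic form of $\sum_i[-\partial_{y_i}^2+V(y_i)]-E_0$. Let $\gamma\Psi$ be $2^{-1/2}$ times the values of $\Psi$ on the faces $y_i=y_{i+1}$ of either well. The interaction energy is $g\|\gamma\Psi\|^2$. By antisymmetry, these boundary values are singlets in the two spins that meet.

Write $\Psi=F+W$, where $F$ lies in the ground manifold of Section 3.1 and $W$ is orthogonal to it. Green's formula gives $\mathfrak q(F,W)=\langle\nu F,\gamma W\rangle$, where

$$
\nu F=\sqrt2\;\Pi^s_{i,i+1}(\partial_i-\partial_{i+1})F
$$

on the $i$th face. If $\mathcal H_J$ is the exchange part of Eq. (4), then $\|\nu F\|^2/g=-\langle F,\mathcal H_JF\rangle$. Completing the square,

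$$
\mathfrak q(\Psi)+g\|\gamma\Psi\|^2=\langle F,\mathcal H_JF\rangle+\mathfrak q(W)+g\,\|\gamma W+\nu F/g\|^2 . \tag{A1}
$$

Moreover, Eq. (2) shows that the compression of $T$ to the ground manifold is $\mathsf T+\mathsf T^\dagger$.

*Lower bound.* There are $g_0,c>0$ such that $\mathfrak q(W)+g_0\|\gamma W\|^2\ge c\|W\|^2$ for all such $W$. Otherwise, compactness would give a normalized $W$ with $\gamma W=0$ and $\mathfrak q(W)\le0$. That would be a ground state orthogonal to the ground manifold.

For $g\ge2g_0$, the last term of Eq. (A1) is at least $g_0\|\gamma W\|^2-C\|F\|^2/g^2$. Using $\|T\|\le N$, we obtain for small $t$

$$
\langle\Psi,(\mathcal H-E_0)\Psi\rangle\ge\langle F,\mathcal H_{tJ}F\rangle-C(t+1/g)^2\|F\|^2+\tfrac c2\|W\|^2 .
$$

*Upper bound.* Smooth singlet-valued functions with compact support inside the faces are boundary values of allowed states, and they are dense. Given $\varepsilon>0$, we can thus choose $W_F$, linear in $F$ and orthogonal to the ground manifold, with $\|\gamma W_F+\nu F\|\le\varepsilon\|F\|$. For $\|F\|=1$, the energy of $F+W_F/g$ is at most

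$$
E_0+\langle F,\mathcal H_{tJ}F\rangle+\varepsilon^2/g+C_\varepsilon(t+1/g)^2 .
$$

The min–max principle, applied in each spin sector, proves Theorem 1. At $g=\infty$ the same argument applies with $\gamma W=0$. ∎

## Appendix B. Estimates for the deformed Fermi seas

### B.1. Exact formulas

Let $p(z)=\prod_a(1-\omega_az)$ be a real polynomial of degree at most $m$, with all $|\omega_a|<1$. Let $s_k(p)=\sum_a\omega_a^k$. We use two classical facts about the weight $D_m^2\prod_i|p(e^{i\theta_i})|^{-2}$.

First, its integral is $Z(p)=\prod_{a<a'}(1-\omega_a\omega_{a'})^{-1}$. This follows by integrating the Cauchy identity for the symplectic group [18]. With $\langle s,s'\rangle=\sum_{k\ge1}s_ks'_k/k$,

$$
\ln Z(p)=\tfrac12\|s(p)\|^2-\mathcal L(s(p)),\qquad\mathcal L(s)=\sum_{k\ge1}\frac{s_{2k}}{2k}. \tag{B1}
$$

Second, put $\chi(\theta)=-\arg p(e^{i\theta})$, which vanishes at $0$ and $\pi$. The orthonormal functions of the weight are $\sqrt{2/\pi}\,\sin(k\theta+\chi)$ for $2k>\deg p$ (Theorem 2.6 of Ref. [19]). By the Christoffel–Darboux formula, the normalized weight is determinantal with the projection kernel

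$$
\mathcal K(\theta,\theta')=\frac1{2\pi}\left[\frac{\sin(\vartheta(\theta)-\vartheta(\theta'))}{\sin\frac12(\theta-\theta')}-\frac{\sin(\vartheta(\theta)+\vartheta(\theta'))}{\sin\frac12(\theta+\theta')}\right],
$$

where $\vartheta=(m+\frac12)\theta+\chi$. All polynomials below have $|\vartheta'|\le Cn$. Therefore

$$
\varrho(\theta):=\mathcal K(\theta,\theta)=\frac{\vartheta'(\theta)}\pi+O\Big(\min\Big\{n,\frac1{\sin\theta}\Big\}\Big),\qquad
|\mathcal K(\theta,\theta')|\le C\min\Big\{n,\frac1{|\theta-\theta'|}\Big\}. \tag{B2}
$$

### B.2. Kinetic energy

The arguments $\pm\phi_\mu$ are equally spaced around the circle. Summing over the zeros of $p_q$ gives

$$
\sup_{|z|\le1}|p_q'/p_q|\le CK\xi\ln\xi\le CK^2\xi . \tag{B3}
$$

For a normalized function $\Phi=D_me^{G}$, integration by parts gives $\int|\nabla\Phi|^2=\sum_{k\le m}k^2+\int\Phi^2|\nabla G|^2$. By Eq. (B3), the last term is at most $CnK^4\xi^2\le Cn^2K^4$. This proves part (i).

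### B.3. The total amplitude

We first bound $A=\sum_ja_j(\theta)$ from below. Write $p=p_q$, $\tilde p=pf_{\alpha_\mu}$ and $m=n_q$. The Vandermonde formula gives

$$
A=\frac{\sqrt{2/\pi}\,\sin\theta}{|\tilde p(e^{i\theta})|\sqrt{Z(p)Z(\tilde p)}}\int D_m^2\prod_{i=1}^m\frac{|f_{e^{i\theta}}|}{|p|^2\,|f_{\alpha_\mu}|}(e^{i\theta_i}). \tag{B4}
$$

We compare the integrand with a weight of the exactly solvable form. Put $\delta=K^2/n$, $\zeta=1-\delta$, and

$$
F=\big(f_{\alpha_\mu}/f_{\zeta e^{i\theta}}\big)^{1/2}.
$$

Let $\tau$ be the Taylor polynomial of $F$ of degree $\lfloor n/2\rfloor$. On $|z|\le\zeta^{-1/2}$, the function $F$ is analytic and $|F|^{\pm1}\le Cn$. Cauchy's estimate then gives $\tau/F=1+O(e^{-cK^2})$ on $|z|\le\zeta^{-1/4}$. This error is smaller than every power of $1/n$.

In particular, $\tau$ has no zeros in the closed unit disk, $|\tau'/\tau|\le C/\delta$ there, and $\deg(p\tau)\le m$. The power sums of $\tau$ are

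$$
s_k(\tau)=\tfrac12(U_k-W_k)+O\big(k\,\zeta^{k/4}e^{-cK^2}\big),
$$

where $U_k=2(1-1/\xi)^k\cos k\phi_\mu$ and $W_k=2\zeta^k\cos k\theta$. The error changes $\ln Z(p\tau)$ by $o(1)$.

By Jensen's inequality, the integral in Eq. (B4) is at least

$$
Z(p\tau)\exp\Big(\int_0^\pi\varrho\,\Delta-o(1)\Big),\qquad
\Delta(\theta')=\ln\left|\frac{f_{e^{i\theta}}(e^{i\theta'})}{f_{\zeta e^{i\theta}}(e^{i\theta'})}\right|,
$$

where $\varrho$ is the density belonging to $p\tau$. The function $\Delta$ has mean zero, by the mean-value property. The identity $|1-\zeta e^{ix}|^2=\delta^2+\zeta|1-e^{ix}|^2$ shows that $\int|\Delta|=O(\delta)$, and that $\Delta=O(\delta)$ outside $[\pi/6,5\pi/6]$. Since $|\chi'|\le C/\delta$ for $p\tau$, Eq. (B2) gives $\int\varrho\,\Delta=O(1)$.

Let $P=s(p)$. By Eq. (B3),

$$
-\ln|\tilde p(e^{i\theta})|=-\ln|\tilde p(\zeta e^{i\theta})|+o(1)=\tfrac12\langle P+U,W\rangle+o(1).
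$$

Inserting Eq. (B1), and using that $\mathcal L$ is linear with $\mathcal L(W)=O(1)$, we find

$$
\begin{aligned}
\ln A&\ge\tfrac12\langle P+U,W\rangle+\tfrac12\big\|P+\tfrac12(U-W)\big\|^2-\tfrac14\|P\|^2-\tfrac14\|P+U\|^2-C\\
&=\tfrac14\|W\|^2-\tfrac18\|U-W\|^2-C .
\end{aligned}
$$

All dependence on $P$ has canceled. Summing the logarithmic series, with $|\theta-\phi_\mu|\le2\pi/\xi$, gives

$$
\|W\|^2=2\ln(1/\delta)+O(1),\qquad\|U\|^2=2\ln\xi+O(1),\qquad\langle U,W\rangle=2\ln\xi+O(1).
$$

Therefore

$$
A\ge c\,(\xi/\delta)^{1/4}\ge c\,\xi^{3/4}K^{-1/2}. \tag{B5}
$$

### B.4. Concentration in the index

In the state $\Phi_q$, let $X$ be the number of atoms to the left of $\theta$. Equation (B2) gives $\mathbb EX=\vartheta(\theta)/\pi+O(K)$ and $\operatorname{Var}X=\int_0^\theta\!\int_\theta^\pi\mathcal K^2=O(K)$.

For each cell $\mu'$,

$$
-\arg f_{\alpha_{\mu'}}(e^{i\theta})=\pi\,\mathbf 1[\theta>\phi_{\mu'}]-\theta+O\Big(\min\Big\{1,\frac1{\xi|\theta-\phi_{\mu'}|}\Big\}\Big).
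$$

Indeed, the formula is exact when $|\alpha_{\mu'}|=1$, and the error follows by differentiating with respect to the radius. Summing with the weights $K+q_{\mu'}$ gives $\mathbb EX=j_0+O(K^2)$.

The variable $X$ is distributed as a sum of independent Bernoulli variables [20]. Bernstein's inequality gives $\Pr(|X-\mathbb EX|>K^2)\le2e^{-cK^2}$. The density of $\Phi_{q+e_\mu}$ is at most $Cn$. By Cauchy–Schwarz in Eq. (3), the indices outside the window of part (ii) contribute at most $C\sqrt n\,e^{-cK^2/2}$ to $A$. Together with Eq. (B5), this proves part (ii). ∎

## Appendix C. The upper bound on the energy gain

The constants in this appendix may depend on $\varepsilon$. Terms $o(\ell)$ refer to $\ell\to\infty$ at fixed $t$, uniformly in the state.

### C.1. Reduction to spinless fermions

Let $\Psi$ be any normalized state at $g=\infty$, and let $\Phi=|\Psi|$ be its norm in spin space. Replacing $\Psi$ by $\Phi$ does not increase the kinetic energy. Extend $\Phi$ antisymmetrically within each well, and by zero outside $(0,\ell)$. It is then a state in the tensor product of two spinless Fock spaces on the line, with fields $c_L$ and $c_R$. Equation (2) implies

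$$
|\langle\Psi|T|\Psi\rangle|\le2\int_0^\ell\big\langle S_R(y)c_R(y)\Phi,\ S_L(y)c_L(y)\Phi\big\rangle\,dy , \tag{C1}
$$

where $S_a(y)$ is the parity of the number of atoms to the left of $y$ in well $a$.

The momentum densities obey $0\le n_a(k)\le\ell/2\pi$. Define $d_a(k)=n_a(k)$ for $|k|>1$, and $d_a(k)=\ell/2\pi-n_a(k)$ for $|k|<1$. The kinetic energy of $\Phi$ equals $\ell\,(e(0)+\mathcal E)$, where

$$
\mathcal E=\frac1\ell\sum_a\int|k^2-1|\,d_a(k)\,dk\ \ge0. \tag{C2}
$$

Replace each $c_a(y)$ by its part with $|k|\le2$. By Plancherel's theorem and Cauchy–Schwarz, this changes Eq. (C1) by at most $C\ell\sqrt{\mathcal E}$. The new field is $c_a(\eta_y)$, where $\eta_y$ is a translate of a fixed function of finite norm. The integrand becomes $\langle\Phi,O_y\Phi\rangle$, with the bounded operator

$$
O_y=[S_R(y)c_R(\eta_y)]^\dagger\,S_L(y)c_L(\eta_y).
$$

### C.2. A local Fermi sea suppresses tunneling

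The operator $S_a(0)$ is the second quantization of $\mathsf s=\operatorname{sgn}(y)$. Between the momenta $\pm(1+x)$ and $\pm(1-x')$, the kernel of $\mathsf s$ is $1/[\pi(x+x')]$, up to a constant phase.

Let $\mathcal C_\lambda$ be this kernel on $L^2(1,\lambda)$. In the variable $\ln x$ it is a truncated convolution with symbol $\operatorname{sech}\pi\omega$. Kac's theorem [21] gives, for each positive integer $i$,

$$
\lim_{\lambda\to\infty}\frac{\operatorname{tr}\mathcal C_\lambda^{2i}}{\ln\lambda}=\frac1{2\pi}\int\operatorname{sech}^{2i}(\pi\omega)\,d\omega .
$$

Put $w(s)=\sum_{i=1}^{i_0}s^{2i}/2i$, which increases to $-\frac12\ln(1-s^2)$ as $i_0\to\infty$. We have

$$
-\frac1{2\pi}\int\ln|\tanh\pi\omega|\,d\omega=\frac18 .
$$

We can thus fix $i_0$, $\lambda$, and finitely many eigenfunctions of $\mathcal C_\lambda$ whose nonzero eigenvalues $\sigma_i$ satisfy

$$
\sum_iw(\sigma_i)\ge\big(\tfrac18-\varepsilon\big)\ln\lambda . \tag{C3}
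$$

These eigenfunctions are bounded.

For $m=0,1,\dots$, dilate them to the shell $\lambda^{-m-1}<x<\lambda^{-m}$. Place copies at the momenta $\pm(1+x)$ and $\pm(1-x)$, and call these the *outer* and *inner* modes. All the modes are orthonormal. Let $P_m(y)$ project onto the states in which, in both wells, the outer modes of shells $0,\dots,m-1$ are empty and the inner ones are filled, after translation by $y$. Set $P_0=1$. We claim that

$$
\|P_m(y)\,O_y\,P_m(y)\|\le C\lambda^{-\sigma m},\qquad\sigma=\tfrac12-4\varepsilon . \tag{C4}
$$

The operator factorizes over the wells, so it suffices to consider one well, with $y=0$. Let $\mathcal O$ and $\mathcal I$ be the spans of the outer and inner modes. After $c(\eta_0)$ acts, the modes in $\mathcal I'=\mathcal I\cap\eta_0^\perp$ are still filled. After $S(0)$ acts, the modes in $\mathsf s\mathcal I'$ are filled.

Choose an orthonormal basis $g_i$ of $\mathsf s\mathcal I'$ from singular vectors of the projection onto $\mathcal O$, with singular values $s_i$. Projecting onto states with $\mathcal O$ empty replaces each $c^\dagger(g_i)$ by the creation operator of its component orthogonal to $\mathcal O$. The norm is therefore multiplied by at most

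$$
\prod_i(1-s_i^2)^{1/2}\le\exp\Big(-\sum_iw(s_i)\Big).
$$

Since $\mathcal I'$ has codimension at most one in $\mathcal I$, interlacing shows that $\sum_iw(s_i)$ is at least the corresponding sum for $\mathcal I$, minus $w(1)$. The latter sum is a positive combination of powers of Schatten norms. By the pinching inequality, it does not increase if we keep only the $2m$ diagonal blocks, one for each shell and Fermi point. Each block has the singular values $\sigma_i$. By Eq. (C3), each well contributes a factor at most $C\lambda^{-(1/4-2\varepsilon)m}$. This proves Eq. (C4).

### C.3. Defects cost kinetic energy

Let $Q_m=P_m-P_{m+1}$. This projection is bounded by the number of filled outer modes plus empty inner modes in shell $m$.

For an outer mode $f$, Plancherel's theorem shows that its occupation, integrated over $y\in(0,\ell)$, is at most $2\pi\int|\hat f|^2d_a$. The same bound holds for the vacancy of an inner mode, with an added boundary term at most $\int|f(x)|^2\min(|x|,\ell)\,dx=o(\ell)$.

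On shell $m$ we have $|\hat f|^2\le C\lambda^m$ and $|k^2-1|\ge\lambda^{-m-1}$. Equation (C2) therefore gives

$$
\int_0^\ell\|Q_m(y)\Phi\|^2dy\le C\lambda^{2m}\ell\,\mathcal E+o(\ell). \tag{C5}
$$

Next, use the identity

$$
P_mOP_m-P_{m+1}OP_{m+1}=Q_mOP_m+P_{m+1}OQ_m .
$$

By Eq. (C4), the expectation of the right side has modulus at most $C\lambda^{-\sigma m}\|Q_m\Phi\|$. Sum over $m<m_*$, put $R=\lambda^{m_*}$, and integrate over $y$. With Eqs. (C4) and (C5), we obtain

$$
\frac{|\langle T\rangle|}\ell\le C\big(R^{-\sigma}+R^{1-\sigma}\sqrt{\mathcal E}\big)+o(1).
$$

Consequently,

$$
e(t)-e(0)\ge\inf_{\mathcal E\ge0}\Big[\mathcal E-Ct\big(R^{-\sigma}+R^{1-\sigma}\sqrt{\mathcal E}\big)\Big]\ge-C\big(tR^{-\sigma}+t^2R^{2-2\sigma}\big).
$$

Choosing $R$ of order $t^{-1/(2-\sigma)}$ gives $e(0)-e(t)\le Ct^{2/(2-\sigma)}$. Since $\sigma$ can be taken arbitrarily close to $1/2$, the right inequality of Eq. (9) follows. ∎
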